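\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title{Convergence of C--grid finite difference methods with slip boundary conditions on staircase coastlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ocean models on the staggered C--grid represent a curved coast by a staircase and select the lateral boundary condition by a mask. Adcroft and Marshall asked how slippery such a coast really is. We answer this question for the two dimensional rotating Navier--Stokes equations with finite energy data, on smooth domains and convex polygons. With the Laplacian or the symmetric stress form of the viscous term, the free--slip scheme converges to the no--slip solution whenever the part of the coast parallel to the grid has zero length. For a generic smooth coast, the error in the energy norm has the exact order $h^{1/2}\log(1/h)$. With the vorticity form, the limit has zero vorticity on the coast, which on a curved coast differs from zero stress. We then construct a mask, computed from one discrete Poisson problem, for which the scheme converges on the same staircase to the solution with any prescribed Navier condition, including the stress--free one. Its order $1/2$ is the best possible on a staircase, and smooth averages converge with order one.
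\end{abstract}

\section{Introduction}
Many ocean circulation models, and many solvers for flow in digitized geometries, place the velocity on a staggered grid, known as the C--grid \cite{AL} or the MAC grid \cite{HW}. Each cell is declared wet or dry, so that a curved coast becomes a staircase. Impermeability is then easy to impose. The second boundary condition, required by the viscous term, is more delicate. It is commonly selected by a mask that multiplies the vorticity or the shear stress at the grid nodes on the coast \cite{NEMO}. The value zero is called free slip, and positive values are called partial slip or no slip. These names refer to a wall parallel to the grid. Since the normal of a staircase does not converge to the normal of the coast, they need not describe what the scheme computes.

The question of which condition is actually imposed was raised by Adcroft and Marshall \cite{AM}. They rotated the grid in a shallow water model of a square basin, and observed that a free--slip circulation can take on the character of a no--slip circulation. The effect could be avoided by writing the viscous term with vorticity and divergence. Dupont, Straub and Lin \cite{DSL} studied the resulting vorticity budgets under refinement. More recently, Nasser et al.\ \cite{Nasser} found that well resolved simulations can become insensitive to the grid orientation, and that an indented coast behaves as a straight slippery wall when a mirror condition is imposed. These conclusions rest mainly on simulations. For inviscid Kelvin waves along a straight coast, Griffiths \cite{Griffiths} showed that a staircase in general causes first order errors. The convergence theory for the MAC scheme in \cite{NW,GHLM} concerns the no--slip condition on domains fitted by the grid. To our knowledge, no convergence theorem has been available for slip conditions on a staircase.

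Two related effects are well understood. A perfectly slipping fluid adheres to a wall with sufficiently strong fine scale roughness \cite{CFS,BFNW}. Also, polygonal approximation of a curved boundary can lead to a wrong limit, which is Babu\v{s}ka's paradox \cite{BP,Verfurth}. Finite element methods that avoid the paradox are analyzed in \cite{BT,TWZ}, and Boon et al.\ \cite{BHTZ} impose slip in the Stokes problem as a Robin condition for the vorticity. These methods use meshes whose normals converge. On a staircase, the roughness lies exactly at the grid scale and is never resolved. As we shall see, the limit then depends on the stencil.

On fitted grids, it is known that the effect of a large truncation error at the boundary depends on its structure as well as on its size, in particular when the boundary system is singular \cite{WK}. Normal mode analysis is not available on a curved staircase. We instead identify the leading truncation error as a single boundary functional, the exact wall vorticity paired with a discrete vortex sheet. Depending on the scheme, this functional is either small in the dual of the energy norm, or it must be cancelled by the mask.

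Our results are the following. 1) With the Laplacian or the stress form, the limit on an oblique coast is no slip for every bounded nonnegative mask. For the free--slip mask we determine the exact order of the error. 2) With the vorticity form, the limit is zero vorticity for the zero mask and no slip for every fixed positive mask. Thus none of these schemes approximates, for example, the stress--free problem in a disk. 3) Every Navier condition on a smooth coast can nevertheless be obtained by changing only the mask. We work with a rigid lid and keep time continuous.

The scheme and the theorems are stated in \S\ref{sec:scheme}, where we also reduce the error estimate to a bound for the boundary functional. The Laplacian and stress forms are analyzed in \S\ref{sec:stress}, and the vorticity form in \S\ref{sec:vort}. We prove the higher rate for averages in \S\ref{sec:avg}, and convergence for finite energy data in \S\ref{sec:weak}. An explicit example is given in \S\ref{sec:example}, and \S\ref{sec:concl} concludes.

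\section{The barotropic equations on a staircase}\label{sec:scheme}
Let $\Omega\subset\R^2$ be a bounded domain whose boundary $\Gamma$ is either $C^\infty$ or a convex polygon. The components of $\R^2\setminus\Omega$ are the unbounded component $L_0$ and finitely many islands $L_k$, $k\geq1$. We write $a^\perp=(-a_2,a_1)$ and $a\times b=a^\perp\cdot b$. The outward normal is $n$, and $\tau=n^\perp$. For $0<t<T$ we consider
\begin{equation}\label{ns}
u_t+(\omega+f)u^\perp+\nabla P=\nu\Delta u+F,\qquad \nabla\cdot u=0,\qquad u\cdot n|_\Gamma=0,\qquad u(0)=u_0 .
\end{equation}
Here $\omega=\curl u$, $\nu>0$, and the Coriolis parameter $f$ is Lipschitz continuous. We have $u=\nabla^\perp\psi$ and $\omega=\Delta\psi$, where $\psi$ equals a constant $c_k$ on $\partial L_k$ and $c_0=0$. The second boundary condition is either the no--slip condition $u=0$, or
\begin{equation}\label{navier}
\omega+\gamma\,u\cdot\tau=0\quad\text{on }\Gamma,
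\end{equation}
where $\gamma\in C^\infty(\Gamma)$, and $\gamma=0$ for a polygon. Navier's condition with friction coefficient $\alpha$ is (\ref{navier}) with $\gamma=\alpha-2\kappa$, where $\kappa$ is the curvature, positive for a disk \cite{Kelliher}. The stress--free condition is $\gamma=-2\kappa$.

Let $H$ be the space of divergence free $L^2$ fields with $u\cdot n=0$. Put $V=H\cap H^1_0$ for the no--slip condition and $V=H\cap H^1$ for (\ref{navier}). For $u_0\in H$ and $F\in L^2$ there is a unique weak solution $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, by the usual two dimensional theory \cite{Temam,Kelliher}. It satisfies
\begin{equation}\label{weak}
\frac{d}{dt}\int_\Omega u\cdot z+\int_\Omega(\omega+f)\,u\times z+\nu\int_\Omega\omega\curl z+\nu\int_\Gamma\gamma\,u\cdot z=\int_\Omega F\cdot z,\qquad z\in V,
\end{equation}
where the boundary term is absent for the no--slip condition. Its extension by zero is denoted by $1_\Omega u$.

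Next, we introduce the grid with nodes $h\mathbb Z^2$. Throughout, $h$ is sufficiently small, and $c,C$ are positive constants independent of $h$. A cell is \emph{wet} if its centre lies in $\Omega$, and \emph{dry} otherwise. The set $\cI$ of interior nodes consists of the nodes surrounded by four wet cells. All other nodes are \emph{land nodes}. Let $\cB$ be the set of land nodes with a neighbour in $\cI$. These nodes lie within distance $h$ of $\Gamma$, so there are $\Oh(h^{-1})$ of them. The set $\cB_c\subset\cB$ of \emph{corner nodes} consists of those with both a horizontal and a vertical neighbour in $\cI$. An edge is \emph{active} if it has an endpoint in $\cI$.

A discrete velocity $v$ has its component $v_1$ on vertical edges and $v_2$ on horizontal edges. Let $\delta_1,\delta_2$ be the centred difference quotients over one mesh width, $\nabla_h=(\delta_1,\delta_2)$ and $\Delta_h=\delta_1^2+\delta_2^2$. The space $V_h$ consists of the velocities that vanish on all edges of dry cells and satisfy $\delta_1v_1+\delta_2v_2=0$ in every cell. The dry cells belonging to one $L_k$ form a connected set. Hence $V_h$ consists of the fields $v=\nabla_h^\perp\chi$ for which the node function $\chi$ is constant on the land nodes of each $L_k$ and zero on those of $L_0$. Such a field vanishes off the active edges. We put
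\begin{equation*}
p_v=\delta_1v_2=\delta_1^2\chi,\quad r_v=-\delta_2v_1=\delta_2^2\chi,\quad \zeta_v=p_v+r_v,\quad s_v=\delta_2v_2=-\delta_1v_1=\delta_1\delta_2\chi .
\end{equation*}
The first three quantities are defined at nodes and vanish outside $\cI\cup\cB$. The normal strain $s_v$ is defined in cells and vanishes in dry cells.

We regard each grid value as a constant on the $h\times h$ square centred at its grid point, and denote the inner product and norm of $L^2(\R^2)$ by $(\cdot,\cdot)$ and $\|\cdot\|$. For node functions we also use
\begin{equation*}
(a,b)_\cI=h^2\sum_\cI ab,\qquad \langle a,b\rangle=h\sum_\cB ab,
\end{equation*}
with norms $\|\cdot\|_\cI$ and $|\cdot|_\cB$. The strength of the discrete vortex sheet at $b\in\cB$ is
\begin{equation*}
q_v(b)=h\zeta_v(b)=\frac1h\sum_{x\in\cI,\ x\sim b}\big(\chi(x)-\chi(b)\big),
\end{equation*}
where $x\sim b$ means that the nodes are neighbours. For every node function $\theta$, summation by parts gives
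\begin{equation}\label{sbp}
(\nabla_h^\perp\theta,v)=-(\theta,\zeta_v)_\cI-\langle\theta,q_v\rangle .
\end{equation}

The semi--discretization is to find $u_h(t)\in V_h$ such that
\begin{equation}\label{scheme}
(\partial_tu_h,v)+c_h(u_h;u_h,v)+\nu a_h(u_h,v)=(F,v),\qquad v\in V_h,
\end{equation}
where $F$ is given on $\R^2$ and $u_h(0)$ is the $L^2$ projection of $1_\Omega u_0$ onto $V_h$. This is the usual difference scheme with the pressure eliminated. For the advection we use Sadourny's energy conserving form \cite{Sadourny}, with zero relative vorticity on the coast:
\begin{equation*}
c_h(u;w,v)=h^2\sum_{\cI\cup\cB}(1_\cI\zeta_u+f)\,\bar w\times\bar v .
\end{equation*}
The bar averages each component from its two adjacent edges to a node. Note that $c_h(u;v,v)=0$.

\subsection{Viscous forms and convergence results}
A \emph{mask} is a function $m$ on $\cI\cup\cB$ with $m=1$ on $\cI$. The vorticity, Laplacian and symmetric stress forms are the symmetric bilinear forms given by
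\begin{align*}
a^V_m(v,v)&=h^2\sum_{\cI\cup\cB}m\,(p_v+r_v)^2,\\
a^L_m(v,v)&=2\|s_v\|^2+h^2\sum_{\cI\cup\cB}m\,(p_v^2+r_v^2),\\
a^S_m(v,v)&=4\|s_v\|^2+h^2\sum_{\cI\cup\cB}m\,(p_v-r_v)^2 .
\end{align*}
On a wall parallel to the grid, $m=0$ and $m=2$ give the usual ghost point conditions for free slip and no slip. The subscript $0$ means that $m=0$ on $\cB$. Summation by parts over the whole grid gives $(p_u,r_v)=(s_u,s_v)$. On $\cB$, the product $p_ur_v$ vanishes except at corner nodes. Therefore
\begin{equation}\label{corner}
a_0^L=a_0^V+\cK,\qquad a_0^S=a_0^V+2\cK,\qquad \cK(u,v)=h^2\sum_{\cB_c}(p_ur_v+r_up_v).
\end{equation}

We now define a new mask for smooth $\Gamma$. Fix $\varphi\in C^\infty(\R^2)$ with $\varphi=0$ on $\Gamma$, and with $\varphi>0$ and $\Delta\varphi\leq0$ in $\Omega$. By Hopf's lemma, $|\nabla\varphi|>0$ on $\Gamma$. Solve
\begin{equation}\label{phih}
\Delta_h\varphi_h=\Delta\varphi\ \text{ on }\cI,\qquad \varphi_h=0\ \text{ at land nodes},
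\end{equation}
and define the \emph{calibrated mask} by
\begin{equation}\label{mask}
m(b)=h\beta(b),\qquad \beta(b)=\frac{\gamma\,|\nabla\varphi|}{\mu(b)},\qquad \mu(b)=\frac1h\sum_{x\in\cI,\ x\sim b}\varphi_h(x),\qquad b\in\cB .
\end{equation}
Here and below, quantities on $\Gamma$ such as $\gamma|\nabla\varphi|$ are evaluated at the point nearest to $b$. Lemma \ref{lem:mu} shows that $\mu>0$. An explicit choice in $\Omega$ is $\varphi=\int_0^{d}e^{-\kappa_0y}\Theta(y)\,dy$. Here $d$ is the distance to $\Gamma$, $\Theta$ is a smooth nonincreasing cutoff with $\Theta(0)=1$ and small support, and $\kappa_0$ bounds $|\Delta d|$ where $\Theta(d)\neq0$.

Let $\Sigma$ be the set of points of $\Gamma$ at which $n$ is parallel to a coordinate axis. We call $\Gamma$ \emph{oblique} if $\Sigma$ has zero length, and \emph{nondegenerate} if $\Gamma$ is smooth and $\kappa\neq0$ on $\Sigma$. A nondegenerate coast is oblique, and by Sard's theorem a smooth coast is nondegenerate for almost every orientation of the grid. With fixed constants $0<m_0\leq m_1$, we consider four cases:
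\begin{itemize}
\item[(a)] $a_h=a^L_m$ or $a_h=a^S_m$ with $0\leq m\leq m_1$ on $\cB$, and $\Gamma$ is oblique;
\item[(b)] $a_h=a^V_m$ with $m_0\leq m\leq m_1$ on $\cB$;
\item[(c)] $a_h=a^V_0$;
\item[(d)] $a_h=a_m^V$ with the calibrated mask (\ref{mask}), and $\Gamma$ is smooth.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{l l l}
\toprule
Case & Limiting boundary condition & $\sigma_h$\\ \midrule
(a), nondegenerate coast & $u=0$ & $h^{1/2}\log(1/h)$\\
(a), oblique convex polygon & $u=0$ & $h^{1/2}$\\
(a), any other oblique coast & $u=0$ & $o(1)$\\
(b) & $u=0$ & $h^{1/2}$\\
(c) & $\omega=0$ & $h^{1/2}$\\
(d) & $\omega+\gamma\,u\cdot\tau=0$ & $h^{1/2}$\\ \bottomrule
\end{tabular}
\caption{Limits and convergence rates on a staircase. In all cases $\sigma_h\geq h^{1/2}$.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:limit}
Let $u_0\in H$ and $F\in L^2((0,T)\times\R^2)$. In each of the cases (a)--(d), let $u$ be the weak solution of (\ref{ns}) with the boundary condition in Table \ref{tab}. Then $u_h\to1_\Omega u$ in $L^2((0,T)\times\R^2)$ as $h\to0$.
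\end{theorem}

For the rates we assume that, uniformly for $0\leq t\leq T$,
\begin{equation}\label{reg}
\psi(t)\in C^{3,1/2}(\overline\Omega),\qquad \psi_t(t)\in C^{1,1}(\overline\Omega),\qquad F(t)\in C^{0,1}(\R^2).
\end{equation}
We measure the error by
\begin{equation*}
E_h=\sup_{0\leq t\leq T}\|u_h-1_\Omega u\|+\Big(\int_0^T\|\zeta_{u_h}-\omega\|_\cI^2\,dt\Big)^{1/2}.
\end{equation*}

\begin{theorem}\label{thm:rate}
Let the solution $u$ in Theorem \ref{thm:limit} satisfy (\ref{reg}), and let $\sigma_h$ be as in Table \ref{tab}.
\begin{itemize}
\item[(i)] In all four cases, $E_h\leq C\sigma_h$.
\item[(ii)] In case (a), suppose that $\Gamma$ is nondegenerate, that $m=0$ on $\cB\setminus\cB_c$, and that $\omega$ does not vanish identically on $[0,T]\times\Sigma$. Then $E_h\geq c\,h^{1/2}\log(1/h)$. In cases (c) and (d), if $u(t)$ does not vanish identically on $\Gamma\setminus\Sigma$, then $\|v-1_\Omega u(t)\|\geq c\,h^{1/2}$ for every $v\in V_h$.
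\item[(iii)] Suppose that $\Gamma$, $f$, $F$ are smooth and $u\in C^\infty([0,T]\times\overline\Omega)$. If $G$ is a smooth vector field on $[0,T]\times\R^2$ that vanishes near $t=T$, then
\begin{equation*}
\Big|\int_0^T(u_h-1_\Omega u,G)\,dt\Big|\leq C\sigma_h^2 .
\end{equation*}
\end{itemize}
\end{theorem}

\begin{remark}
Consider the square basin of \cite{AM} with $m=0$ on $\cB$. If the square is aligned with the grid, then $\cB_c$ is empty. The three forms coincide by (\ref{corner}), and all converge to the free--slip solution. After a rotation by any angle that is not a multiple of $\pi/2$, however small, the Laplacian and stress forms converge to the no--slip solution.
\end{remark}

\subsection{Reduction to the boundary truncation error}\label{sec:reduce}
In \S\ref{sec:stress} and \S\ref{sec:vort} we show that each scheme is stable in the following sense. There is a constant $C_0$ such that
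\begin{equation}\label{stab}
\en{v}^2:=a_h(v,v)+C_0\|v\|^2\geq c\big(\|v\|^2+\|\zeta_v\|_\cI^2\big),\qquad v\in V_h .
\end{equation}
Taking $v=u_h$ in (\ref{scheme}) then shows that $u_h$ exists on $[0,T]$ and that
\begin{equation}\label{energy}
\sup_t\|u_h\|^2+\int_0^T\en{u_h}^2dt\leq C .
\end{equation}
To compare $u_h$ with $u$, we need an interpolant that creates no artificial vorticity at interior nodes.

\begin{lemma}\label{lem:harm}
If $|\eps|\leq\eta$ on $\cB$ and $|\Delta_h\eps|\leq\eta$ on $\cI$, then $|\eps|\leq C\eta$ on $\cI\cup\cB$ and $\|\nabla_h\eps\|\leq C\eta h^{-1/2}$, where the norm is taken over the active edges.
\end{lemma}
\begin{proof}
The first bound is the discrete maximum principle with the barrier $\eta(C-|x|^2)$. The second follows from
\begin{equation*}
\|\nabla_h\eps\|^2=-(\eps,\Delta_h\eps)_\cI+\sum_{b\in\cB}\ \sum_{x\in\cI,\ x\sim b}\eps(b)\big(\eps(b)-\eps(x)\big).\qedhere
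\end{equation*}
\end{proof}

Let $\psi\in C^{1,1}(\R^2)$ equal $c_k$ on $\partial L_k$, with $c_0=0$, and let $u=\nabla^\perp\psi$. Define $\Pi u=\nabla_h^\perp\Psi\in V_h$ by
\begin{equation*}
\Delta_h\Psi=\Delta_h\psi\ \text{ on }\cI,\qquad \Psi=c_k\ \text{ at the land nodes of }L_k .
\end{equation*}
Lemma \ref{lem:harm} applies to $\eps=\Psi-\psi$ with $\eta=Ch$. On active edges we have $\Pi u=u+\nabla_h^\perp\eps+\Oh(h)$. For each component, the union of the corresponding squares differs from $\Omega$ by a set of area $\Oh(h)$. Thus
\begin{equation}\label{interp}
|\eps|\leq Ch,\qquad \|\nabla_h\eps\|\leq Ch^{1/2},\qquad |\Pi u|\leq C,\qquad \|\Pi u-1_\Omega u\|\leq Ch^{1/2}.
\end{equation}
If $\psi\in C^3$, then $\zeta_{\Pi u}=\Delta\psi+\Oh(h)$ on $\cI$. If $u=0$ on $\Gamma$, we may take $\eta=Ch^2$. Then $\Psi-c_k=\Oh(h^2)$ at the neighbours of $\cB$, and so
\begin{equation}\label{interp0}
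|p_{\Pi u}|+|r_{\Pi u}|\leq C\ \text{ on }\cB\qquad\text{if }u|_\Gamma=0 .
\end{equation}

Now let $u$ satisfy (\ref{reg}). Then $P\in C^{1,1/2}(\overline\Omega)$ by (\ref{ns}). We extend $\psi$ and $P$ to $\R^2$ by a fixed linear operator that preserves their regularity, and put $U=\Pi u$. The residual and the \emph{boundary truncation error} are the functionals
\begin{align}
R(v)&=(U_t,v)+c_h(U;U,v)+\nu a_h(U,v)-(F,v),\nonumber\\
D(v)&=a_h(U,v)-(\zeta_U,\zeta_v)_\cI-\langle\omega,q_v\rangle .\label{defect}
\end{align}

\begin{lemma}\label{lem:error}
We have $R=\nu D+R_0$, where $|R_0(v)|\leq Ch^{1/2}(\|v\|+\|\zeta_v\|_\cI)$. If (\ref{stab}) holds and
\begin{equation}\label{Dbound}
|D(v)|\leq C\sigma_h\en{v},\qquad v\in V_h,\quad 0\leq t\leq T,
\end{equation}
then $e=u_h-U$ satisfies $\sup_t\|e\|^2+\int_0^T\en{e}^2dt\leq C\sigma_h^2$, and $E_h\leq C\sigma_h$.
\end{lemma}
\begin{proof}
Since $\Delta u=\nabla^\perp\omega$, the field
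\begin{equation*}
\varrho=u_t+(\omega+f)u^\perp+\nabla_hP-\nu\nabla_h^\perp\omega-F
\end{equation*}
is $\Oh(h^{1/2})$ within distance $2h$ of $\Omega$. Here $P$ is sampled at cell centres and $\omega$ at nodes. By $(\nabla_hP,v)=0$ and (\ref{sbp}),
\begin{equation}\label{R0}
R_0(v)=(U_t-u_t,v)+\big[c_h(U;U,v)-((\omega+f)u^\perp,v)\big]+\nu(\zeta_U-\omega,\zeta_v)_\cI+(\varrho,v).
\end{equation}
The first term is estimated by (\ref{interp}) for $\psi_t$. The node function $(1_\cI\zeta_U+f)\bar U-(\omega+f)u$ is bounded on $\cB$, and equals $(\omega+f)\overline{\nabla_h^\perp\eps}+\Oh(h)$ on $\cI$. Moving the average from $v$ to the Lipschitz field $(\omega+f)u^\perp$ costs $\Oh(h)\|v\|$. Hence the second term is $\Oh(h^{1/2})\|v\|$. The last two terms are $\Oh(h)\|\zeta_v\|_\cI$ and $\Oh(h^{1/2})\|v\|$.

The error equation is
\begin{equation}\label{erreq}
(e_t,v)+\nu a_h(e,v)+c_h(U;e,v)+\big(\zeta_e,(\bar U+\bar e)\times\bar v\big)_\cI=-R(v).
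\end{equation}
With $v=e$, the only advective term that remains is $(\zeta_e,\bar U\times\bar e)_\cI$. Therefore
\begin{equation*}
\frac12\frac{d}{dt}\|e\|^2+\nu\en{e}^2\leq C\|e\|^2+C(\|e\|+\sigma_h)\en{e}.
\end{equation*}
Moreover, $\|e(0)\|\leq\|1_\Omega u_0-U(0)\|\leq Ch^{1/2}$. Gronwall's lemma and (\ref{interp}) complete the proof.
\end{proof}

Theorem \ref{thm:rate}(i) is thus reduced to (\ref{stab}) and (\ref{Dbound}).

\section{The Laplacian and stress forms}\label{sec:stress}
In this section we consider case (a). No mask acts on the normal strain $s_v$, and we show that this forces the velocity to be small at every step of the staircase. Put $A(v)=a_0^S(v,v)$. For $b\in\cB$, let $A_b$ be the part of this sum that comes from cells and nodes within distance $Ch$ of $b$, with a sufficiently large fixed $C$. Then $\sum_\cB A_b\leq CA(v)$.

\subsection{Stability}\label{sec:korn}
\begin{lemma}\label{lem:korn}
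For $v\in V_h$ we have $h^2\sum_{\cB_c}(p_v^2+r_v^2)\leq CA(v)$. Consequently,
\begin{equation}\label{korn}
\|\zeta_v\|_\cI^2+a_0^L(v,v)\leq CA(v),\qquad A(v)\leq 2a_0^L(v,v).
\end{equation}
\end{lemma}
\begin{proof}
First, let $b\in\cB$ be close to a part of $\Gamma$ on which $|n_1|$ and $|n_2|$ are bounded from below. For an oblique convex polygon this covers all of $\cB$, because the half plane beyond each side is dry. Each row and each column of cells adjacent to $b$ then contains a dry cell within distance $Ch$. We sum $\delta_1v_1=-s_v$ along a row and $\delta_2v_2=s_v$ along a column, starting from the dry cell. This bounds the velocities on the four edges at $b$ by $CA_b^{1/2}$, and therefore
\begin{equation}\label{local}
h^2\big(p_v(b)^2+r_v(b)^2\big)\leq CA_b .
\end{equation}

For smooth $\Gamma$ it remains to consider a neighbourhood of $\Sigma$. We cover it by finitely many fixed \emph{charts}. After a symmetry of the grid, the coast in a chart is a graph $x_2=g(x_1)$ over an interval, with $|g'|\leq1/10$, and within a strip $|x_2-g(x_1)|<2\delta$ the domain is given by $x_2>g(x_1)$. We may assume that this also holds on a slightly larger interval. We subtract a constant from $\chi$ so that it vanishes at the land nodes in the strip.

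We label nodes by integer coordinates. A node $(i,j)$ in the strip is interior exactly when $j\geq J_i$, where $J_i$ is the least integer such that
\begin{equation*}
(J_i-\tfrac12)h>\max\big\{g((i-\tfrac12)h),\,g((i+\tfrac12)h)\big\}.
\end{equation*}
The slope bound gives $|J_i-J_{i'}|\leq1$ for $|i-i'|\leq2$. Hence the nodes of $\cB$ in the strip are $b_i=(i,J_i-1)$. With $w_i=\chi(i,J_i)/h$ we have
\begin{equation}\label{prw}
h\,r_v(b_i)=w_i,\qquad h\,p_v(b_i)=\sum_{i'=i\pm1,\ J_{i'}=J_i-1}w_{i'} .
\end{equation}
We say that there is a \emph{step} between the columns $i$ and $i+1$ if $J_i\neq J_{i+1}$. After a reflection and a translation, a step has $J_0=1$ and $J_1=0$, and then $J_2\geq0$. Thus $\chi$ vanishes at $(0,0)$, $(0,-1)$, $(1,-1)$ and $(2,-1)$, while $(1,0)\in\cI$. It follows that
\begin{align*}
\chi(1,0)&=h^2s_v(\tfrac12,-\tfrac12),&
\chi(2,0)-\chi(1,0)&=h^2s_v(\tfrac32,-\tfrac12),\\
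\chi(2,0)-\chi(1,1)&=h^2(p_v-r_v)(1,0),&
\chi(1,1)-\chi(1,0)-\chi(0,1)&=h^2s_v(\tfrac12,\tfrac12).
\end{align*}
This system is triangular and nonsingular, and each right hand side is at most $hA_{b_0}^{1/2}$ in modulus. Since $hw_0=\chi(0,1)$ and $hw_1=\chi(1,0)$, we obtain
\begin{equation}\label{pin}
w_i^2\leq CA_{b_i}\quad\text{whenever column $i$ is adjacent to a step.}
\end{equation}
At a corner node, only such columns occur in (\ref{prw}). Together with (\ref{local}), this proves the first claim. Hence $|\cK(v,v)|\leq CA(v)$, and (\ref{corner}) gives the first inequality in (\ref{korn}). The second follows from $(p-r)^2\leq2(p^2+r^2)$.
\end{proof}

Since the mask is nonnegative, $a_h(v,v)\geq A(v)/2$, and (\ref{stab}) holds with $C_0=1$.

\subsection{Accuracy}
The next lemma bounds the total slip along the coast. The main contribution comes from the long flat pieces of the staircase near $\Sigma$. We write $\Lambda=\log(1/h)$.

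\begin{lemma}\label{lem:slip}
With $\sigma_h$ as in the first three rows of Table \ref{tab},
\begin{equation}\label{slip}
h\sum_\cB|q_v|\leq C\sigma_h\en{v},\qquad v\in V_h .
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{local}) and the Cauchy--Schwarz inequality, the nodes outside the charts contribute at most $Ch^{1/2}A(v)^{1/2}$. This proves the lemma for polygons. In a chart, it is enough by (\ref{prw}) to estimate $h\sum_i|w_i|$. We flatten the staircase by putting
\begin{equation*}
W(i,k)=\big(\chi(i,J_i+k)-\chi(i,J_i+k-1)\big)/h,\qquad 0\leq k\leq\delta/h .
\end{equation*}
These are values of $-v_1$, and $W(i,0)=w_i$. A vertical difference of $W$ equals $hr_v$ at an interior node. A horizontal difference equals $hs_v$ in a nearby cell, with an additional term $\pm hr_v$ at a nearby interior node if there is a step. Let $\mathcal E(Q)$ be the sum of the squared differences of $W$ between neighbours in an index rectangle $Q$. For the whole rectangle, (\ref{korn}) gives $\mathcal E+h^2\sum W^2\leq C\en{v}^2$. The one dimensional trace inequality in each column then yields
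\begin{equation}\label{wtrace}
h\sum_iw_i^2\leq C\en{v}^2 .
\end{equation}
We also use the discrete Sobolev inequality on an $N\times N$ block $Q$,
\begin{equation}\label{sobolev}
|W(x)-W(y)|^2\leq C\log(2N)\,\mathcal E(Q),\qquad x,y\in Q .
\end{equation}
Indeed, there is a unit flow from $x$ to $y$ in $Q$ whose size at distance $k$ from $\{x,y\}$ is $\Oh(1/(1+k))$. Pairing it with the differences of $W$ gives (\ref{sobolev}).

Divide the columns of the chart into \emph{runs}, the maximal intervals on which $J_i$ is constant. A run of $N$ columns has length $\ell=Nh$. We call it short if $\ell\leq h^{1/3}$, and long otherwise. A short run contains a column $i_0$ adjacent to a step. If $Q$ is the $N\times N$ block above the run, then (\ref{pin}) and (\ref{sobolev}) give
\begin{equation*}
h\sum_{i\in\text{run}}|w_i|\leq C\ell\Lambda^{1/2}\big(\mathcal E(Q)+A_{b_{i_0}}\big)^{1/2}.
\end{equation*}
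The blocks are disjoint. We sum over the short runs and use (\ref{wtrace}) on the long runs, to obtain
\begin{equation}\label{runs}
h\sum_i|w_i|\leq C\Big(\Lambda\sum_{\text{short}}\ell^2+\sum_{\text{long}}\ell\Big)^{1/2}\en{v}.
\end{equation}

On a run, $g$ varies by at most $2h$. Since $g''$ is bounded, a run of length at least $h^{1/2}$ lies in the set $\{|g'|\leq Ch^{1/2}\}$. On an oblique coast the measure of this set tends to zero. Also $\Lambda\sum_{\text{short}}\ell^2\leq C\Lambda h^{1/3}$. Hence (\ref{slip}) holds with some $\sigma_h\to0$.

On a nondegenerate coast we may choose each chart so that $g'$ has a single zero $x_*$ and $|g'(x)|\geq c|x-x_*|$. Then all runs have $\ell\leq Ch^{1/2}$, and so they are short. Let $\ell(x)$ be the length of the run containing $x$. If $|x-x_*|\geq2\ell(x)$, then $g$ is monotone on this run with slope at least $c|x-x_*|/2$ in modulus, so that $\ell(x)|x-x_*|\leq Ch$. Otherwise the same bound follows from $\ell(x)^2\leq Ch$. Therefore
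\begin{equation*}
\sum\ell^2=\int\ell(x)\,dx\leq C\int\min\big\{h^{1/2},h/|x-x_*|\big\}\,dx\leq Ch\Lambda,
\end{equation*}
and (\ref{runs}) gives $\sigma_h=h^{1/2}\Lambda$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:rate}(i) in case (a)}
Let $Z=\Pi z$, where $z$ has a $C^{1,1}$ stream function and $z=0$ on $\Gamma$. By (\ref{interp0}) and Lemma \ref{lem:korn}, $|\cK(Z,v)|\leq Ch^{1/2}\en{v}$. The terms of $a_h$ on $\cB$ define a nonnegative form. Its value at $(v,v)$ is at most $\en{v}^2$, and its value at $(Z,Z)$ is $\Oh(h)$ by (\ref{interp0}). The Cauchy--Schwarz inequality and (\ref{corner}) thus give
\begin{equation}\label{noslipcons}
|a_h(Z,v)-(\zeta_Z,\zeta_v)_\cI|\leq Ch^{1/2}\en{v}.
\end{equation}
We take $Z=U$. Since $\omega$ is bounded, (\ref{slip}) and (\ref{noslipcons}) imply (\ref{Dbound}), and Lemma \ref{lem:error} applies.

\subsubsection{Proof of Theorem \ref{thm:rate}(ii) in case (a)}
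By assumption, there are a point of $\Sigma$ and a time interval $[t_1,t_2]$ such that $\omega$ has a fixed sign and $|\omega|\geq c$ near this point. We take the point as the origin of a chart, so that $g(0)=g'(0)=0$ and $g''(0)\neq0$. We shall construct $v\in V_h$, supported within distance $o(1)$ of the origin, such that
\begin{equation}\label{test}
p_v=r_v=0\ \text{on }\cB_c,\qquad q_v\geq0,\qquad \max|v|+\|\zeta_v\|_\cI\leq C,\qquad h\sum_\cB q_v\geq ch^{1/2}\Lambda .
\end{equation}

Let $\rho$ range over the powers of $1/4$ in $[h^{0.45},h^{0.4}]$. The number of such $\rho$ lies between $c\Lambda$ and $C\Lambda$. On $\rho/2\leq x_1\leq3\rho$, the function $g$ is monotone, $|g'|$ is comparable to $\rho$, and $|g|\leq C\rho^2$. This interval therefore contains at most $C\rho^2/h$ steps, and they are at least $ch/\rho\geq ch^{0.6}$ apart. Let $z_j$ be the corner nodes at these steps.

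Consider the piecewise constant function of $x_1$ that equals the height of $b_i$ within distance $h/2$ of column $i$, and let $\tilde g$ be its mollification with radius $h^{0.7}$. Then $|\tilde g'|\leq Ch^{0.3}$ and $|\tilde g''|\leq Ch^{-0.4}$, and the mollification changes nothing farther than $h^{0.7}$ from the steps. Let $0\leq\eta\leq1$ be zero within distance $h^{0.68}$ of each $z_j$ and one at distance at least $h^{0.64}$ from all $z_j$. In the annuli between these radii, we take $\eta$ to be a fixed smooth function of $\Lambda^{-1}\log|x-z_j|$. Then $|\nabla^l\eta|\leq C\Lambda^{-1}|x-z_j|^{-l}$ there for $l=1,2$. Finally, fix a smooth $\theta\geq0$, supported in $(1,2)\times(-1,1)$ and equal to one on $[\frac54,\frac74]\times[-\frac12,\frac12]$. Put
\begin{equation*}
X_\rho(x)=\theta(x/\rho)\,\eta(x)\,\big(x_2-\tilde g(x_1)\big),\qquad v_\rho=\nabla_h^\perp(1_\cI X_\rho)\in V_h .
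\end{equation*}
The function $X_\rho$ vanishes at every node of $\cB$, and near every corner node. Hence $\zeta_{v_\rho}=\Delta_hX_\rho$ on $\cI$, and $p_{v_\rho}=r_{v_\rho}=0$ on $\cB_c$. Moreover, $q_{v_\rho}(b_i)$ is the value of $\theta(x/\rho)\eta(x)$ at the node above $b_i$. The columns within distance $h^{0.64}$ of a step form a vanishing fraction of all columns. Thus $q_{v_\rho}\geq0$ and $h\sum_\cB q_{v_\rho}\geq c\rho$.

We have $|x_2-\tilde g|\leq C\rho$ on the support of $X_\rho$, and $|x_2-\tilde g|\leq C|x-z_j|$ in the $j$th annulus. Hence $|\nabla X_\rho|\leq C$. The second derivatives are bounded by $C/\rho$, with an additional $C/(\Lambda|x-z_j|)$ in the annuli, and an additional $Ch^{-0.4}$ in the vertical strips of width $2h^{0.7}$ at the steps. All these length scales are much larger than $h$, so that
\begin{equation*}
\|\zeta_{v_\rho}\|_\cI^2\leq C+C\frac{\rho^2}{h}\Big(\frac1\Lambda+h^{-0.8}h^{0.7}\rho\Big)\leq\frac{C\rho^2}{h\Lambda}.
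\end{equation*}
The supports for different $\rho$ are separated. Therefore $v=\sum_\rho h^{1/2}\rho^{-1}v_\rho$ satisfies (\ref{test}).

Since $m=0$ on $\cB\setminus\cB_c$, (\ref{corner}) and (\ref{test}) give $a_h(w,v)=(\zeta_w,\zeta_v)_\cI$ for all $w\in V_h$. In particular, $D(v)=-\langle\omega,q_v\rangle$. We insert $v$ in (\ref{erreq}) and integrate over $[t_1,t_2]$. Both $\sup_t\|e\|$ and $(\int\|\zeta_e\|^2_\cI dt)^{1/2}$ are at most $E_h+Ch^{1/2}$. We obtain
\begin{equation*}
ch^{1/2}\Lambda\leq\nu\Big|\int_{t_1}^{t_2}\langle\omega,q_v\rangle\,dt\Big|\leq C\big(E_h+E_h^2+h^{1/2}\big).
\end{equation*}
Since $E_h\to0$ by part (i), this proves the lower bound.

\section{The vorticity form}\label{sec:vort}
In cases (b)--(d) we have
\begin{equation}\label{vform}
a_h(u,v)=(\zeta_u,\zeta_v)_\cI+h^{-1}\langle m\,q_u,q_v\rangle .
\end{equation}
A finite friction coefficient therefore calls for a mask of size $h$. The difficulty is that $q_{\Pi u}$ does not approximate $-u\cdot\tau$ pointwise. It contains a factor that depends on the pattern of the staircase. We show that this factor is the same for all smooth flows, so that it can be computed once from (\ref{phih}) and divided out.

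For each island we fix $\vartheta_k\in C_c^\infty(\R^2)$, equal to one near $L_k$ and to zero near the other components of $\R^2\setminus\Omega$.

\subsection{Stability}
In cases (b) and (c), (\ref{stab}) is immediate. In case (d), $\Gamma$ is smooth and the mask may be negative. We need two lemmas. Let $d\in C^\infty(\R^2)$ be positive in $\Omega$ and equal to the signed distance to $\Gamma$ near $\Gamma$.

\begin{lemma}\label{lem:mu}
The function $\eps_\varphi=\varphi_h-\varphi$ satisfies $|\eps_\varphi|\leq Ch$ on $\cI\cup\cB$ and $\|\nabla_h\eps_\varphi\|\leq Ch^{1/2}$. Moreover, $c\leq\mu\leq C$ on $\cB$. In particular, $\beta$ is bounded.
\end{lemma}
\begin{proof}
We have $\Delta_h\eps_\varphi=\Oh(h^2)$ on $\cI$ and $\eps_\varphi=\Oh(h)$ on $\cB$. Lemma \ref{lem:harm} gives the bounds for $\eps_\varphi$, and hence $\mu\leq C$.

For small $h$, the interior nodes lie in $\Omega$. Thus $\Delta_h\varphi_h\leq0$ on $\cI$ and $\varphi_h\geq0$. It follows that $\varphi_h(x)\geq\varphi_h(y)/4$ whenever $x\in\cI$ and $y\sim x$. Let $x\in\cI$ be a neighbour of $b\in\cB$, and let $\mathbf e$ be the axis direction closest to the inward normal. Near $x$, the function $d$ increases in the direction $\mathbf e$ at a rate of at least $1/2$. For a fixed integer $M$ and small $h$, the nodes $x+kh\mathbf e$ with $0\leq k\leq M$ are therefore interior, and
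\begin{equation*}
\varphi_h(x+Mh\mathbf e)\geq(cM-C)h .
\end{equation*}
Choosing $M$ so that $cM-C\geq1$, we obtain $\mu(b)\geq\varphi_h(x)/h\geq4^{-M}$.
\end{proof}

\begin{lemma}\label{lem:trace}
For every sufficiently large $\lambda$ there is $h_\lambda>0$ such that
\begin{equation*}
|q_v|_\cB^2\leq C\lambda^{-1}\|\zeta_v\|_\cI^2+C\lambda^3\|v\|^2,\qquad v\in V_h,\quad h<h_\lambda,
\end{equation*}
where $C$ is independent of $\lambda$.
\end{lemma}
\begin{proof}
Let $v=\nabla_h^\perp\chi$. The discrete Poincar\'e inequality on a fixed box gives $\|\chi\|\leq C\|v\|$, so the island values $c_k$ of $\chi$ are $\Oh(\|v\|)$. Subtracting $\sum c_k\vartheta_k$ from $\chi$ does not change $q_v$, and changes $v$ and $\zeta_v$ by $\Oh(\|v\|)$. We may therefore assume that $\chi=0$ at all land nodes.

Let $\mathcal M$ be the matrix of $\lambda^2-\Delta_h$ on $\cI$ with zero Dirichlet data. Its inverse $\mathcal G$ is symmetric and has nonnegative entries. Let $\cI'$ be the set of interior nodes with a neighbour in $\cB$. The function $Y=2\lambda^{-2}(1-e^{-\lambda(d+h)})$ is nonnegative on $\cB$, and for large $\lambda$
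\begin{equation*}
(\lambda^2-\Delta)Y=2+2e^{-\lambda(d+h)}\big(|\nabla d|^2-1-\lambda^{-1}\Delta d\big)\geq\tfrac32\quad\text{in }\Omega .
\end{equation*}
For $h<h_\lambda$ it follows that $(\lambda^2-\Delta_h)Y\geq1$ on $\cI$. By the maximum principle, $\mathcal G1\leq Y\leq Ch/\lambda$ on $\cI'$.

Put $y=\mathcal M\chi$. The Cauchy--Schwarz inequality gives $\chi^2\leq(\mathcal G1)\,\mathcal G(y^2)$ at each node. Since $\mathcal M1\geq h^{-2}1_{\cI'}$, we conclude that
\begin{equation*}
|q_v|_\cB^2\leq\frac Ch\sum_{\cI'}\chi^2\leq\frac C\lambda\sum_{\cI'}\mathcal G(y^2)\leq\frac C\lambda\big(\mathcal M1,\mathcal G(y^2)\big)_\cI=\frac C\lambda\|y\|_\cI^2 .
\end{equation*}
Finally, $\|y\|_\cI\leq\|\zeta_v\|_\cI+C\lambda^2\|v\|$.
\end{proof}

In case (d), the boundary term in (\ref{vform}) is $\langle\beta q_u,q_v\rangle$. Fixing a large $\lambda$, we obtain $a_h(v,v)\geq\frac12\|\zeta_v\|_\cI^2-C\|v\|^2$. This proves (\ref{stab}), and also
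\begin{equation}\label{qbound}
|q_v|_\cB\leq C\en{v}\qquad\text{in case (d)}.
\end{equation}

\subsection{Accuracy}
In the next lemma we write the stream function as the product of $\varphi$ and a regular function. This is the classical weight function ansatz of Kantorovich, see \cite{HRW}. We use it with the discrete weight $\varphi_h$.

\begin{lemma}\label{lem:cal}
In case (d), let $\psi\in C^3(\R^2)$ equal $c_k$ on $\partial L_k$, with $c_0=0$, and let $u=\nabla^\perp\psi$. Then
\begin{equation*}
|\beta q_{\Pi u}+\gamma\,u\cdot\tau|_\cB\leq Ch^{1/2}.
\end{equation*}
\end{lemma}
\begin{proof}
Since $\varphi$ has a simple zero on $\Gamma$, we can write $\psi=\sum c_k\vartheta_k+\varphi w$, where $w$ is $C^2$ in a neighbourhood of $\overline\Omega$. On $\Gamma$ we have $u\cdot\tau=\partial_n\psi=-|\nabla\varphi|w$. With $\Psi$ and $\eps$ as in \S\ref{sec:reduce}, put
\begin{equation*}
\xi=\Psi-\sum c_k\vartheta_k-\varphi_hw .
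\end{equation*}
This function vanishes at all land nodes, and $\xi=\eps-\eps_\varphi w$ on $\cI\cup\cB$. Hence $|\xi|\leq Ch$ and $\|\nabla_h\xi\|\leq Ch^{1/2}$. On $\cI$ we have $\Delta_h\eps=0$, $\Delta_h\eps_\varphi=\Oh(h^2)$ and $\eps_\varphi\Delta_hw=\Oh(h)$. The discrete product rule therefore gives
\begin{equation}\label{xi}
\Delta_h\xi(x)=-h^{-2}\sum_{y\sim x}\big(\eps_\varphi(y)-\eps_\varphi(x)\big)\big(w(y)-w(x)\big)+\Oh(h),\qquad x\in\cI .
\end{equation}
By Lemma \ref{lem:mu}, $\|\Delta_h\xi\|_\cI\leq Ch^{1/2}$. Let $q_\xi$ be the vortex sheet of $\nabla_h^\perp\xi\in V_h$. Lemma \ref{lem:trace} yields $|q_\xi|_\cB\leq Ch^{1/2}$.

The vortex sheet belonging to $\varphi_hw$ is $h^{-1}\sum_{x\in\cI,\,x\sim b}\varphi_h(x)w(x)=\mu(b)w(b)+\Oh(h)$. The factor $\mu$ cancels against the denominator in (\ref{mask}), and we obtain
\begin{equation}\label{cal}
\beta q_{\Pi u}=-\gamma\,u\cdot\tau+\beta q_\xi+\Oh(h)\quad\text{on }\cB .
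\end{equation}
The lemma follows.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:rate}(i) in cases (b)--(d)}
In case (b), (\ref{vform}) gives $|q_v|_\cB\leq Ch^{1/2}\en{v}$. Thus (\ref{slip}) holds with $\sigma_h=h^{1/2}$. If $z=0$ on $\Gamma$, then $q_{\Pi z}=\Oh(h)$ by (\ref{interp0}), so (\ref{noslipcons}) holds as well. As in case (a), (\ref{Dbound}) follows.

In case (c), $D(v)=-\langle\omega,q_v\rangle$. The boundary condition gives $\omega=\Oh(h)$ on $\cB$. Since $|q_v|_\cB\leq Ch^{-1/2}\|v\|$ for every $v\in V_h$, we have $|D(v)|\leq Ch^{1/2}\|v\|$.

In case (d), $D(v)=\langle\beta q_U-\omega,q_v\rangle$, and (\ref{navier}) gives $\omega=-\gamma\,u\cdot\tau+\Oh(h)$ on $\cB$. By Lemma \ref{lem:cal} and (\ref{qbound}), $|D(v)|\leq Ch^{1/2}\en{v}$. In all three cases, Lemma \ref{lem:error} completes the proof.

\subsubsection{Proof of Theorem \ref{thm:rate}(ii) in cases (c) and (d)}
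There is an arc of $\Gamma$ on which $|n_1|$, $|n_2|$ and $|u(t)|$ are bounded from below. Since $u$ is tangential, $|u_1(t)|\geq c$ near this arc. At least $c/h$ rows of cells cross the arc, and each contains a wet cell next to a dry cell. For every $v\in V_h$, the component $v_1$ vanishes on the square centred at their common edge. The centre of the wet cell is the midpoint of a vertical side of this square. Since $|n_2|\geq c$, a cone with this vertex, a vertical axis and a fixed opening lies locally in $\Omega$. Hence $\Omega$ covers an area of at least $ch^2$ of the square. Summing over the rows gives $\|v-1_\Omega u(t)\|^2\geq ch$.

\section{Convergence of averages}\label{sec:avg}
We prove Theorem \ref{thm:rate}(iii) by duality. Let $z$ solve the linear backward problem
\begin{equation*}
-z_t-(\omega+f)z^\perp-\nabla^\perp(u\times z)+\nabla Q=\nu\Delta z+G,\qquad\nabla\cdot z=0,\qquad z(T)=0,
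\end{equation*}
with the same boundary conditions as $u$. This is a Stokes system with smooth lower order terms. All compatibility conditions hold because $G$ vanishes near $t=T$, and so $z$ is smooth. We extend its stream function smoothly and put $Z=\Pi z$.

On $\Gamma$, both $u$ and $z$ are tangential, so $u\times z=\Oh(h)$ on $\cB$. By (\ref{interp}) and (\ref{sbp}),
\begin{equation*}
(\zeta_v,\bar U\times\bar Z)_\cI=-(\nabla^\perp(u\times z),v)+\Oh(h^{1/2})\en{v}.
\end{equation*}
The estimates of the terms in (\ref{R0}) apply in the same way to $z$. So does (\ref{Dbound}), whose proof used only the regularity and the boundary conditions. Hence
\begin{equation*}
-(Z_t,v)+\nu a_h(Z,v)+c_h(U;v,Z)+(\zeta_v,\bar U\times\bar Z)_\cI=(G,v)+\Oh(\sigma_h)\en{v}.
\end{equation*}
We take $v=e$ here and $v=Z$ in (\ref{erreq}), and integrate in time. The term $(\zeta_e,\bar e\times\bar Z)_\cI$ is quadratic in $e$. By Lemma \ref{lem:error},
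\begin{equation}\label{dual}
\int_0^T(G,e)\,dt=\big(1_\Omega u_0-U(0),Z(0)\big)-\int_0^TR(Z)\,dt+\Oh(\sigma_h^2).
\end{equation}
It remains to show that $(U-1_\Omega u,G)$ and the first two terms on the right are $\Oh(h)$.

Suppose that $|\eps|\leq Ch$ on $\cI\cup\cB$ and that $y$ is Lipschitz continuous. Then, with the sum taken over the active edges in the direction $i$,
\begin{equation}\label{osc}
h^2\sum y\,\delta_i\eps=\Oh(h).
\end{equation}
Indeed, the coefficient of $\eps(x)$ in this sum is $\Oh(h^2)$ for $x\in\cI$ and $\Oh(h)$ for $x\in\cB$. It follows that $(U-1_\Omega u,y)=\Oh(h)$ for Lipschitz fields $y$. This also holds for $y=Z$. To see this, note that $\|U-1_\Omega u\|\,\|Z-1_\Omega z\|=\Oh(h)$, and that the support of $U$ outside $\Omega$ has area $\Oh(h)$. The same argument applies to $U_t$. This deals with $(U-1_\Omega u,G)$, with the initial term in (\ref{dual}), and with the first term of $R_0(Z)$ in (\ref{R0}). The second term of $R_0(Z)$ equals $(\omega+f,\overline{\nabla_h^\perp\eps}\times z)_\cI+\Oh(h)$, which is $\Oh(h)$ by (\ref{osc}). The last two terms are $\Oh(h)$, since $\varrho=\Oh(h)$ for a smooth solution.

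Finally, we consider $D(Z)$. In cases (a) and (b), it is a sum over $\cB$ of terms of size $h^2$, by (\ref{corner}) and (\ref{interp0}). In case (c), $\omega=\Oh(h)$ and $q_Z=\Oh(1)$ on $\cB$. In these three cases $D(Z)=\Oh(h)$. In case (d), put $\omega_z=\curl z$. By (\ref{cal}), by Lemma \ref{lem:cal} for $z$, and by (\ref{sbp}),
\begin{equation*}
D(Z)=\langle q_\xi,\beta q_Z\rangle+\Oh(h)=\langle q_\xi,\omega_z\rangle+\Oh(h)=(\xi,\Delta_h\omega_z)_\cI-(\Delta_h\xi,\omega_z)_\cI+\Oh(h).
\end{equation*}
The first term on the right is $\Oh(h)$ because $|\xi|\leq Ch$. The second is $\Oh(h)$ by (\ref{xi}) and by (\ref{osc}), applied to $\eps_\varphi$ and $y=\omega_z\partial_iw$. Since $h\leq\sigma_h^2$, the proof of Theorem \ref{thm:rate} is complete.

\section{Convergence for finite energy data}\label{sec:weak}
We now prove Theorem \ref{thm:limit}, for which no regularity of the solution is assumed. Let $\psi_h$ be the stream function of $u_h$. By (\ref{energy}), a subsequence of $u_h$, $\psi_h$ and $1_\cI\zeta_{u_h}$ converges weakly in $L^2((0,T)\times\R^2)$. In this section we denote the limits by $u$, $\psi$ and $\omega$. Then $u=\nabla^\perp\psi$ in $\R^2$, $u=0$ outside $\Omega$, and $\Delta\psi=\omega$ in $\Omega$. The $H^2$ regularity of the Dirichlet problem on smooth or convex domains gives $u\in L^\infty(0,T;H)\cap L^2(0,T;H^1(\Omega))$.

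For $\theta\in C^1(\R^2)$, (\ref{sbp}) and Green's formula show that
\begin{equation}\label{qlimit}
\langle\theta,q_{u_h}\rangle\rightharpoonup-\int_\Omega(\nabla^\perp\theta\cdot u+\theta\omega)=-\int_\Gamma\theta\,u\cdot\tau\qquad\text{in }L^2(0,T).
\end{equation}
In cases (a) and (b), the left hand side tends to zero by (\ref{slip}), and so $u=0$ on $\Gamma$. Thus $u\in L^2(0,T;V)$ in all cases.

As test fields we use those $z\in V$ that have a $C^3$ stream function, which we extend to $\R^2$. They are dense in $V$ and in $H$. For the no--slip condition see \cite{Temam}. For slip on a polygon, we use that $H^5\cap H^1_0$ is dense in $H^2\cap H^1_0$ \cite[\S1.6]{Grisvard}. The fields $Z=\Pi z$ are uniformly bounded, and $Z\to1_\Omega z$ and $1_\cI\zeta_Z\to1_\Omega\curl z$ in $L^2$. By (\ref{noslipcons}), Lemma \ref{lem:cal} and (\ref{qbound}),
\begin{equation}\label{alimit}
a_h(u_h,Z)=(\zeta_{u_h},\zeta_Z)_\cI-\langle\gamma\,z\cdot\tau,q_{u_h}\rangle+\Oh(h^{1/2})\en{u_h},
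\end{equation}
where the middle term is present only in case (d).

We next prove strong convergence. By (\ref{scheme}), (\ref{energy}) and (\ref{alimit}), the derivative of $(u_h,Z)$ is bounded in $L^2(0,T)$. The Arzel\`a--Ascoli theorem shows that $(u_h(t),1_\Omega z)$ converges uniformly in $t$. Every weak limit of $u_h(t)$ belongs to $H$. After changing $u$ on a null set of times, we therefore have $u_h(t)\rightharpoonup u(t)$ for every $t$. The functions $\psi_h(t)$ are supported in a fixed box, and their difference quotients are bounded in $L^2$. By the Kolmogorov--Riesz theorem, $\psi_h(t)\to\psi(t)$ in $L^2(\R^2)$. By dominated convergence, $\psi_h\to\psi$ in $L^2((0,T)\times\R^2)$, and the island values $c_{h,k}$ of $\psi_h$ converge in $L^2(0,T)$. Now (\ref{sbp}) gives
\begin{equation*}
\|u_h\|^2=-\Big(\psi_h-\sum c_{h,k}\vartheta_k,\zeta_{u_h}\Big)_\cI+\sum c_{h,k}\,(\nabla_h^\perp\vartheta_k,u_h).
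\end{equation*}
Each term on the right pairs a strongly and a weakly convergent sequence, and the corresponding continuous identity holds for $u$. Hence $\int_0^T\|u_h\|^2dt\to\int_0^T\|u\|^2dt$, and $u_h\to u$ strongly.

It follows that $\bar u_h\times\bar Z\to u\times z$ strongly in $L^2((0,T)\times\R^2)$. We integrate (\ref{scheme}) with $v=Z$ over $(0,t)$ and pass to the limit, using (\ref{qlimit}) and (\ref{alimit}) in the viscous term. Since $(u_h(0),Z)=(1_\Omega u_0,Z)$, the limit satisfies (\ref{weak}) with initial value $u_0$. The weak solution is unique, so the whole family converges. This proves Theorem \ref{thm:limit}.

\section{An explicit example}\label{sec:example}
The entries of Table \ref{tab} can be checked by hand for a periodic channel at $45^\circ$ to the grid. Let the interior nodes be those with $1\leq i+j\leq N-1$, and put $\tilde h=h/\sqrt2$. For a flow that is uniform along the channel, let $w_k$ be the speed between the diagonals $i+j=k$ and $i+j=k+1$. Per unit length of the channel, all three forms reduce to
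\begin{equation*}
\frac1{\tilde h}\sum_{k=1}^{N-1}(w_k-w_{k-1})^2+\gamma_h\big(w_0^2+w_{N-1}^2\big).
\end{equation*}
Here $\gamma_h=1/(2\tilde h)$ for $a_0^L$, $\gamma_h=1/\tilde h$ for $a_0^S$, and $\gamma_h=m/\tilde h$ for $a_m^V$ with a constant mask on $\cB$. For $\gamma_h>0$, a constant force $F$ along the channel drives the steady flow
\begin{equation*}
w_k=\frac{F}{2\nu}\Big(k(N-1-k)\tilde h^2+\frac{N\tilde h}{\gamma_h}\Big).
\end{equation*}
With the free--slip Laplacian and stress forms, the speed at the wall is $\Oh(h)$, and the limit is the no--slip Poiseuille flow. In the vorticity form, the mask $m=h\gamma$ is correct for a wall parallel to the grid, but here it gives the wrong coefficient $\gamma_h=\sqrt2\,\gamma$. For a function $\varphi$ that is constant along the channel, we have $\mu=\sqrt2\,|\nabla\varphi|+\Oh(h)$, and the calibrated mask gives the coefficient $\gamma+\Oh(h)$ at each wall.

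\section{Conclusion}\label{sec:concl}
We have identified the boundary conditions that the masked C--grid schemes impose on a staircase. The three free--slip forms differ only by a sum over the corner nodes, but this sum decides the limit. On an oblique coast, the Laplacian and stress forms give no slip, and refinement of the grid does not repair this. The vorticity form gives zero vorticity, and any fixed partial slip parameter changes this to no slip.

To impose a prescribed friction coefficient, or zero stress on a curved coast, one can use the vorticity form with the mask (\ref{mask}). This requires one Poisson solve before the time stepping, and leaves the wet cells and the stencils unchanged. The velocity then converges with the best order that the discrete space allows, and smooth averages converge with order one.

The constants in our estimates depend on the viscosity. We have not treated the free surface equations simulated in \cite{AM,Nasser}, the mirror condition of \cite{Nasser}, reentrant corners of the true coast, or three dimensional topography.

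\begin{thebibliography}{99}
\bibitem{AM} A. Adcroft and D. Marshall, How slippery are piecewise-constant coastlines in numerical ocean models?, \emph{Tellus A} 50 (1998), 95--108.
\bibitem{AL} A. Arakawa and V. R. Lamb, Computational design of the basic dynamical processes of the UCLA general circulation model, \emph{Methods Comput. Phys.} 17 (1977), 173--265.
\bibitem{BP} I. Babu\v{s}ka and J. Pitk\"aranta, The plate paradox for hard and soft simple support, \emph{SIAM J. Math. Anal.} 21 (1990), 551--576.
\bibitem{BT} S. Bartels and P. Tscherner, Necessary and sufficient conditions for avoiding Babu\v{s}ka's paradox on simplicial meshes, \emph{IMA J. Numer. Anal.} 45 (2025).
\bibitem{BHTZ} W. M. Boon, R. Hiptmair, W. Tonnon and E. Zampa, H(curl)-based approximation of the Stokes problem with slip boundary conditions, arXiv:2407.13353.
\bibitem{BFNW} D. Bucur, E. Feireisl, \v{S}. Ne\v{c}asov\'a and J. Wolf, On the asymptotic limit of the Navier--Stokes system on domains with rough boundaries, \emph{J. Differential Equations} 244 (2008), 2890--2908.
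\bibitem{CFS} J. Casado-D\'iaz, E. Fern\'andez-Cara and J. Simon, Why viscous fluids adhere to rugose walls: a mathematical explanation, \emph{J. Differential Equations} 189 (2003), 526--537.
\bibitem{DSL} F. Dupont, D. N. Straub and C. A. Lin, Influence of a step-like coastline on the basin scale vorticity budget of mid-latitude gyre models, \emph{Tellus A} 55 (2003), 255--272.
\bibitem{GHLM} T. Gallou\"et, R. Herbin, J.-C. Latch\'e and K. Mallem, Convergence of the MAC scheme for the incompressible Navier--Stokes equations, arXiv:1701.04553.
\bibitem{Griffiths} S. D. Griffiths, Kelvin wave propagation along straight boundaries in C-grid finite-difference models, \emph{J. Comput. Phys.} 255 (2013), 639--659.
\bibitem{Grisvard} P. Grisvard, \emph{Singularities in Boundary Value Problems}, Masson, Paris, 1992.
\bibitem{HW} F. H. Harlow and J. E. Welch, Numerical calculation of time-dependent viscous incompressible flow of fluid with free surface, \emph{Phys. Fluids} 8 (1965), 2182--2189.
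\bibitem{HRW} K. H\"ollig, U. Reif and J. Wipper, Weighted extended B-spline approximation of Dirichlet problems, \emph{SIAM J. Numer. Anal.} 39 (2001), 442--462.
\bibitem{Kelliher} J. P. Kelliher, Navier--Stokes equations with Navier boundary conditions for a bounded domain in the plane, \emph{SIAM J. Math. Anal.} 38 (2006), 210--232.
\bibitem{NEMO} G. Madec and the NEMO System Team, \emph{NEMO Ocean Engine}, reference manual, Institut Pierre-Simon Laplace.
\bibitem{Nasser} A.-A. Nasser, G. Madec, C. de Lavergne, L. Debreu, F. Lemari\'e and E. Blayo, Sliding or stumbling on the staircase: numerics of ocean circulation along piecewise-constant coastlines, \emph{J. Adv. Model. Earth Syst.} 15 (2023).
\bibitem{NW} R. A. Nicolaides and X. Wu, Analysis and convergence of the MAC scheme. II. Navier--Stokes equations, \emph{Math. Comp.} 65 (1996), 29--44.
\bibitem{Sadourny} R. Sadourny, The dynamics of finite-difference models of the shallow-water equations, \emph{J. Atmos. Sci.} 32 (1975), 680--689.
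\bibitem{Temam} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.
\bibitem{TWZ} P. Tian, S. Wu and H. Zhou, A mixed finite element method for the Babu\v{s}ka paradox using only discrete geometry, arXiv:2609.18537.
\bibitem{Verfurth} R. Verf\"urth, Finite element approximation of incompressible Navier--Stokes equations with slip boundary condition, \emph{Numer. Math.} 50 (1987), 697--721.
\bibitem{WK} S. Wang and G. Kreiss, Convergence of summation-by-parts finite difference methods for the wave equation, \emph{J. Sci. Comput.} 71 (2017), 219--245.
\end{thebibliography}

\end{document}
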